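\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the $8\pi$-bound for embedded Delaunay tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of \textsc{Scharrer's} theorem that the tori glued from one period of an unduloid and one period of a nodoid have Willmore energy strictly below $8\pi$ when their necks are thin, and that their isoperimetric ratio diverges as the necks shrink. The energy of each piece is bounded separately in terms of the quotient of its neck radius and its period. The two bounds differ from $4\pi$ by opposite amounts, so that they add up to exactly $8\pi$. Only elementary calculus is used.
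\end{abstract}

\section{Introduction}
Let $\Sigma$ be a compact surface immersed in $\mathbb R^3$, with area measure $\mu$, and let $H$ be the average of its principal curvatures. The Willmore energy of $\Sigma$ and, if $\Sigma$ is closed and encloses a volume $\vol(\Sigma)>0$, its isoperimetric ratio are
\begin{equation*}
	\mathcal W(\Sigma)=\int_\Sigma H^2\,\mathrm d\mu,
	\qquad
	\iso(\Sigma)=\frac{\area(\Sigma)}{\vol(\Sigma)^{2/3}}.
\end{equation*}

This paper is concerned with the \emph{Delaunay tori} $\mathbb T_{\mathrm D,c}$ of \textsc{Scharrer}~\cite{Sch22}. They are built from unduloids and nodoids, the periodic constant mean curvature surfaces of revolution found by \textsc{Delaunay}~\cite{Del41}. We call the least and the greatest distance of such a surface from its axis the \emph{neck radius} and the \emph{bulge radius}. A \emph{period} is the piece between two consecutive necks, and the distance between the planes of these necks is the \emph{extrinsic period length}. For $c>1$, take one period of the nodoid with $|H|=1/2$ and neck radius $c-1$. Take also one period of an unduloid with the same neck radius and the same extrinsic period length. Joining the two pieces along their boundary circles gives $\mathbb T_{\mathrm D,c}$. Our purpose is to give a simple proof of the main result of~\cite{Sch22}; this is done in Section~\ref{sec:tori}.

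\begin{theorem}[{\cite[Theorem~1.1]{Sch22}}]\label{thm:main}
	There is $\gamma_0>1$ such that for each $1<c<\gamma_0$, the construction above determines a unique embedded $C^{1,1}$-regular torus $\mathbb T_{\mathrm D,c}$, and
	\begin{equation*}
		\mathcal W(\mathbb T_{\mathrm D,c})<8\pi.
	\end{equation*}
	Moreover, $\iso(\mathbb T_{\mathrm D,c})\to\infty$ as $c\to1+$.
\end{theorem}

The energy bound comes from the following estimate for a single period, which is proved in Section~\ref{sec:delaunay}.

\begin{theorem}\label{thm:period}
	There is $\eta>0$ with the following property. Let $D$ be one period of an unduloid or a nodoid whose neck radius $\varepsilon$ is at most $\eta$ times its bulge radius, and let $L$ be its extrinsic period length. Then
	\begin{equation*}
		\mathcal W(D)<4\pi-8\pi\frac{\varepsilon}{L}\quad\text{for an unduloid},
		\qquad
		\mathcal W(D)<4\pi+8\pi\frac{\varepsilon}{L}\quad\text{for a nodoid}.
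	\end{equation*}
\end{theorem}

The two pieces of a Delaunay torus have the same $\varepsilon$ and the same $L$ by definition. It therefore only remains to add the two inequalities.

The main application in~\cite{Sch22} is the following; its deduction is recalled at the end of Section~\ref{sec:tori}. Let $\beta_1(\sigma)$ be the infimum of $\mathcal W$ over smoothly immersed tori of isoperimetric ratio $\sigma$.

\begin{corollary}[{\cite[Corollary~1.3]{Sch22}}]\label{cor:iso}
	For every $\sigma\in(\sqrt[3]{36\pi},\infty)$ one has $\beta_1(\sigma)<8\pi$, and $\beta_1(\sigma)$ is attained by a smoothly embedded torus.
\end{corollary}

The genus zero analogue of Corollary~\ref{cor:iso} is due to \textsc{Schygulla}~\cite{Sch12}. For positive genus, \textsc{Keller--Mondino--Rivi\`ere}~\cite{KMR14} and \textsc{Mondino--Scharrer}~\cite{MS} reduced the existence of minimisers to the strict $8\pi$-bound. After~\cite{Sch22}, \textsc{Kusner--McGrath}~\cite{KM} proved this bound in every genus by gluing catenoidal bridges to graphs of singular solutions of the linearised Willmore equation. Their comparison surfaces are not the tori $\mathbb T_{\mathrm D,c}$, and neither are the $2$-lobed Delaunay tori in the $3$-sphere discussed by \textsc{Heller--Pedit}~\cite{HP}. The bubbling of sequences with degenerating conformal class and energy tending to $8\pi$ has recently been classified by \textsc{Scharrer--Schlierf--West}~\cite{SSW}.

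To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the original one. There, the two pieces are parametrised separately as roulettes, and their periods and areas are evaluated with tables of elliptic integrals. The closing condition is solved by the implicit function theorem, and the energy is differentiated along the family. The sign of the derivative is found with Gau{\ss} transformations, the logarithmic asymptotics of elliptic integrals, and l'H\^opital's rule. Embeddedness then follows from the Li--Yau inequality~\cite{LY82}. None of these steps is needed below.

Two of our ingredients are classical, and we prove both for completeness. The parametrisation~\eqref{eq:curve} is a rescaled form of the arc length representation of \textsc{Kenmotsu}~\cite{Ken80}; see also \textsc{Hadzhilazova--Mladenov--Oprea}~\cite{HMO07}. The estimate~\eqref{eq:IJ} is a known inequality between complete elliptic integrals. Our contribution is Theorem~\ref{thm:period} and its use in place of the differentiation along the family.

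\section{Elliptic integrals}\label{sec:integrals}
For real numbers $p,q$ with $0<|q|<p$, put
\begin{equation}\label{eq:f}
	f(t)=\sqrt{p^2\sin^2t+q^2\cos^2t},\qquad
	I=\int_0^{\pi/2}f\,\mathrm dt,\qquad
	J=\int_0^{\pi/2}\frac{\mathrm dt}{f}.
\end{equation}
We need two facts about these integrals. The first is
\begin{equation}\label{eq:IJ}
	0\le I-p\le\tfrac12q^2J.
\end{equation}
To prove it, let $d=f-p\sin t$ on $[0,\pi/2]$, so that $\int_0^{\pi/2}d\,\mathrm dt=I-p$. From $d\,(f+p\sin t)=q^2\cos^2t$ we get $0\le d\le q^2\cos t/f$ and, since $f+p\sin t=2f-d$,
\begin{equation}\label{eq:d}
	2d=\frac{q^2\cos^2t+d^2}{f}\le q^2\Bigl(\frac{\cos^2t}{f}+\frac{q^2\cos^2t}{f^3}\Bigr).
\end{equation}
As $(\sin t/f)'=q^2\cos t/f^3$, an integration by parts gives
\begin{equation*}
	\int_0^{\pi/2}\frac{q^2\cos^2t}{f^3}\,\mathrm dt=\int_0^{\pi/2}\frac{\sin^2t}{f}\,\mathrm dt.
\end{equation*}
Hence the bracket in~\eqref{eq:d} has integral $J$, and~\eqref{eq:IJ} follows. (In Legendre's notation, \eqref{eq:IJ} reads $1\le E\le 1+\frac12k'^2K$ with $k'=|q|/p$.)

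The second fact concerns the quantities $pJ$, $qJ$ and $I/p$, which depend only on $q/p$:
\begin{equation}\label{eq:limits}
	pJ\to\infty,\qquad qJ\to0,\qquad I/p\to1\qquad\text{as }q/p\to0.
\end{equation}
Indeed, on $(0,\pi/2]$ the function $p/f$ increases to $1/\sin t$, which is not integrable, whereas $|q|/f$ is bounded by $1$ and tends to $0$. So the first two limits hold by monotone and dominated convergence. The third follows from the second and~\eqref{eq:IJ}.

\section{Surfaces of revolution}
Let $(f,g)$ be a curve of constant speed $v>0$ in the half plane $\{(r,z)\mid r>0\}$, and rotate it about the $z$-axis. The resulting surface has area $2\pi v\int f\,\mathrm dt$ and mean curvature
\begin{equation}\label{eq:H}
	H=\frac12\Bigl(\frac{f'g''-f''g'}{v^3}+\frac{g'}{vf}\Bigr).
\end{equation}
Reversing the curve changes the sign of $H$. Since $f'f''+g'g''=0$, formula~\eqref{eq:H} implies
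\begin{equation}\label{eq:flux}
	2vH\,ff'=(fg')'.
\end{equation}
If the curve is simple and closed, then by Green's theorem the enclosed volume is $\bigl|\pi\int f^2g'\,\mathrm dt\bigr|$.

For $v=1$ and $(f',g')=(\cos\alpha,\sin\alpha)$, formula~\eqref{eq:H} becomes $\alpha'=2H-\sin\alpha/f$. Thus a profile curve with given constant $H$ is determined by one point and the tangent there. Consider the one through $(\varepsilon,0)$ with tangent $(0,1)$. It generates the \emph{unduloid} of neck radius $\varepsilon$ if $0<H<1/(2\varepsilon)$, and the \emph{nodoid} of neck radius $\varepsilon$ if $H<0$.

\section{Unduloids and nodoids}\label{sec:delaunay}
Both kinds of surface are given by one formula. For $0<|q|<p$ and $f$ as in~\eqref{eq:f}, let
\begin{equation}\label{eq:curve}
	\gamma_{p,q}=(f,g),\qquad g(t)=\int_0^t\Bigl(f+\frac{pq}{f}\Bigr)\,\mathrm ds.
\end{equation}
We have
\begin{equation*}
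	(ff')^2=(p^2-f^2)(f^2-q^2),\qquad fg'=f^2+pq,
\end{equation*}
and therefore $(ff')^2+(fg')^2=(p+q)^2f^2$. So $\gamma_{p,q}$ has constant speed $p+q$. As $(fg')'=2ff'$ and the zeros of $f'$ are isolated, \eqref{eq:flux} gives
\begin{equation*}
	H=\frac1{p+q}.
\end{equation*}
The neck radius is $|q|$ and the bulge radius is $p$. The necks occur at $t\in\pi\mathbb Z$, where the unit tangent is $(0,\sgn q)$. Consequently, the unduloid with neck radius $\varepsilon$ and mean curvature $H$ is generated by $\gamma_{p,q}$ with $(p,q)=(1/H-\varepsilon,\varepsilon)$. The nodoid is obtained for $(p,q)=(1/|H|+\varepsilon,-\varepsilon)$, with the curve traversed backwards. We write $D_{p,q}$ for the period generated by $\gamma_{p,q}|_{[0,\pi]}$.

\subsection{Extrinsic period length}
Define
\begin{equation}\label{eq:h}
	h=h(p,q):=g(\pi/2)=I+pqJ.
\end{equation}
Since $f(\pi-t)=f(t)$, the arc $\gamma_{p,q}|_{[0,\pi]}$ is symmetric about the line $z=h$ and runs from $(|q|,0)$ to $(|q|,2h)$. By~\eqref{eq:limits},
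\begin{equation}\label{eq:hlimit}
	h/p\to1\qquad\text{as }q/p\to0.
\end{equation}
In particular $h>0$ for small $|q|/p$, and then $L=2h$. For fixed $q>0$, both $f$ and $p/f$ increase strictly with $p$ at every $t\in(0,\pi/2)$. Hence $h(\cdot,q)$ is continuous and strictly increasing on $(q,\infty)$.

\subsection{Area and volume computation}
Speed and mean curvature being constant, we have
\begin{equation}\label{eq:area}
	\area(D_{p,q})=4\pi(p+q)I,\qquad \mathcal W(D_{p,q})=\frac{4\pi I}{p+q}.
\end{equation}
The volume integral of one period is
\begin{equation}\label{eq:volume}
	V(p,q):=\pi\int_0^\pi f^2g'\,\mathrm dt=\pi\int_0^\pi(f^3+pqf)\,\mathrm dt,
\end{equation}
and the last expression is a continuous function of $(p,q)$ on all of $\mathbb R^2$.

\subsection{Energy estimate}
We now prove Theorem~\ref{thm:period}. By~\eqref{eq:limits} and~\eqref{eq:hlimit}, there is $\eta\in(0,1)$ such that
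\begin{equation*}
	h>0,\qquad h-q\le\tfrac32p,\qquad pJ>4\qquad\text{whenever }0<|q|\le\eta p.
\end{equation*}
For such $p$ and $q$, the two inequalities of the theorem both read
\begin{equation}\label{eq:key}
	\mathcal W(D_{p,q})<4\pi\Bigl(1-\frac qh\Bigr).
\end{equation}
By~\eqref{eq:area}, this is equivalent to $(p+q)(h-q)-hI>0$. Using $h-I=pqJ$, we find
\begin{equation}\label{eq:identity}
	\begin{split}
		(p+q)(h-q)-hI&=q(h-I)-q^2-(I-p)(h-q)\\
		&=q^2(pJ-1)-(I-p)(h-q).
	\end{split}
\end{equation}
By~\eqref{eq:IJ}, the product $(I-p)(h-q)$ is at most $\frac34q^2pJ$. Hence~\eqref{eq:identity} is at least $q^2(\frac14pJ-1)>0$. \qed

\section{Embedded Delaunay tori}\label{sec:tori}
In this section we prove Theorem~\ref{thm:main} and then Corollary~\ref{cor:iso}. Put $\varepsilon=c-1$ and $P=2+\varepsilon$. The nodoid piece of $\mathbb T_{\mathrm D,c}$ is $D_{P,-\varepsilon}$, and the unduloid piece is $D_{p,\varepsilon}$, where $p>\varepsilon$ has to satisfy
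\begin{equation}\label{eq:closing}
	h(p,\varepsilon)=h(P,-\varepsilon)=:h.
\end{equation}
(In the notation of \cite[Section~6]{Sch22}, $p=a+y$ and $\varepsilon=a-y$.)

\medskip
\textbf{Construction.}
As $\varepsilon\to0$, \eqref{eq:hlimit} gives $h(1,\varepsilon)\to1$ and $h(P,-\varepsilon)\to2$. Together with~\eqref{eq:h}, this shows that for small $\varepsilon$,
\begin{equation*}
	0<h(1,\varepsilon)<h(P,-\varepsilon)<h(P,\varepsilon).
\end{equation*}
Choose $\gamma_0\in(1,1+\eta)$ such that these inequalities hold for $1<c<\gamma_0$. Since $h(\cdot,\varepsilon)$ is continuous and strictly increasing, \eqref{eq:closing} has exactly one solution $p$, and $1<p<P$.

Follow $\gamma_{p,\varepsilon}$ from $(\varepsilon,0)$ to $(\varepsilon,2h)$ and return along $\gamma_{P,-\varepsilon}$ backwards. Both arcs are smooth up to their end points, where all unit tangents equal $(0,1)$. Parametrised by arc length, this closed curve is therefore of class $C^{1,1}$. It is the profile curve of $\mathbb T_{\mathrm D,c}$.

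\medskip
\textbf{Willmore energy.}
As $\varepsilon<\eta$ and $1<p<P$, inequality~\eqref{eq:key} applies to both pieces. Hence
\begin{equation*}
	\mathcal W(\mathbb T_{\mathrm D,c})=\mathcal W(D_{p,\varepsilon})+\mathcal W(D_{P,-\varepsilon})
	<4\pi\Bigl(1-\frac\varepsilon h\Bigr)+4\pi\Bigl(1+\frac\varepsilon h\Bigr)=8\pi.
\end{equation*}

\medskip
\textbf{Embeddedness.}
For $0\le t\le\pi/2$, the arcs $\gamma_{p,\varepsilon}$ and $\gamma_{P,-\varepsilon}$ are graphs $z=u_+(r)$ over $[\varepsilon,p]$ and $z=u_-(r)$ over $[\varepsilon,P]$. Both start at height $0$ and end at height $h>0$. By~\eqref{eq:curve}, their slopes on the open intervals are $u_\pm'=\varphi_\pm/\sqrt{1-\varphi_\pm^2}$, where
\begin{equation*}
	\varphi_+(r)=\frac{r^2+p\varepsilon}{(p+\varepsilon)r},\qquad
	\varphi_-(r)=\frac{r^2-P\varepsilon}{2r}.
\end{equation*}
Since $\varphi_+$ is positive and $\varphi_-$ is increasing, $u_+$ is strictly increasing and $u_-$ is convex. So both graphs lie strictly below the line $z=h$, except for their distinct end points $(p,h)$ and $(P,h)$.

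The function $r(\varphi_+-\varphi_-)$ is affine in $r^2$. It is positive at $r=\varepsilon$, where $\varphi_\pm=\pm1$, and at $r=p$, where $\varphi_+=1=\varphi_-(P)>\varphi_-(p)$. Thus $u_+'>u_-'$ on $(\varepsilon,p)$, and the graphs meet only at $(\varepsilon,0)$. The rest of the profile curve is their mirror image in the line $z=h$. Hence the profile curve is simple, and $\mathbb T_{\mathrm D,c}$ is an embedded torus.

\medskip
\textbf{Isoperimetric ratio.}
Let $c\to1+$. Then $h\to2$, and $\varepsilon/p\to0$ because $p>1$. So~\eqref{eq:hlimit} gives $p\to2$. Both $(p,\varepsilon)$ and $(P,-\varepsilon)$ thus tend to $(2,0)$, and the continuity of~\eqref{eq:volume} yields
\begin{equation*}
	\vol(\mathbb T_{\mathrm D,c})=|V(P,-\varepsilon)-V(p,\varepsilon)|\to0.
\end{equation*}
On the other hand, \eqref{eq:area} and~\eqref{eq:IJ} give $\area(\mathbb T_{\mathrm D,c})\ge\area(D_{P,-\varepsilon})\ge8\pi P>16\pi$. Therefore $\iso(\mathbb T_{\mathrm D,c})\to\infty$, and Theorem~\ref{thm:main} is proved. \qed

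\medskip
\textbf{Proof of Corollary~\ref{cor:iso}.}
We use \cite[Corollary~1.6]{MS}: the function $\beta_1$ is non-decreasing on $(\sqrt[3]{36\pi},\infty)$, and $\beta_1(\sigma)$ is attained by a smoothly embedded torus whenever $\beta_1(\sigma)<8\pi$. Given $\sigma$, choose $c\in(1,\gamma_0)$ with $\iso(\mathbb T_{\mathrm D,c})>\sigma$. The mollifications of the profile curve converge to it in $C^1$ and in $W^{2,2}$, so area, volume and Willmore energy converge as well. We obtain a smoothly immersed torus $\Sigma$ with $\sigma<\iso(\Sigma)<\infty$ and $\mathcal W(\Sigma)<8\pi$. Hence $\beta_1(\sigma)\le\beta_1(\iso(\Sigma))<8\pi$, and the infimum is attained. \qed

\begin{thebibliography}{HMO07}

\bibitem[Del41]{Del41}
Charles Delaunay.
\newblock Sur la surface de r\'evolution dont la courbure moyenne est constante.
\newblock {\em J. Math. Pures Appl.}, 6:309--314, 1841.

\bibitem[HMO07]{HMO07}
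Mariana Hadzhilazova, Iva\"{\i}lo~M. Mladenov, and John Oprea.
\newblock Unduloids and their geometry.
\newblock {\em Arch. Math. (Brno)}, 43(5):417--429, 2007.

\bibitem[HP17]{HP}
Lynn Heller and Franz Pedit.
\newblock Towards a constrained Willmore conjecture.
\newblock arXiv:1705.03217, 2017.

\bibitem[Ken80]{Ken80}
Katsuei Kenmotsu.
\newblock Surfaces of revolution with prescribed mean curvature.
\newblock {\em T\^ohoku Math. J.}, 32:147--153, 1980.

\bibitem[KM23]{KM}
Robert Kusner and Peter McGrath.
\newblock On the Canham problem: bending energy minimizers for any genus and isoperimetric ratio.
\newblock {\em Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2104.10045.

\bibitem[KMR14]{KMR14}
Laura G.~A. Keller, Andrea Mondino, and Tristan Rivi\`ere.
\newblock Embedded surfaces of arbitrary genus minimizing the Willmore energy under isoperimetric constraint.
\newblock {\em Arch. Ration. Mech. Anal.}, 212(2):645--682, 2014.

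\bibitem[LY82]{LY82}
Peter Li and Shing-Tung Yau.
\newblock A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.
\newblock {\em Invent. Math.}, 69(2):269--291, 1982.

\bibitem[MS21]{MS}
Andrea Mondino and Christian Scharrer.
\newblock A strict inequality for the minimization of the Willmore functional under isoperimetric constraint.
\newblock {\em Adv. Calc. Var.}, 2021. arXiv:2011.14904.

\bibitem[Sch12]{Sch12}
Johannes Schygulla.
\newblock Willmore minimizers with prescribed isoperimetric ratio.
\newblock {\em Arch. Ration. Mech. Anal.}, 203(3):901--941, 2012.

\bibitem[Sch22]{Sch22}
Christian Scharrer.
\newblock Embedded Delaunay tori and their Willmore energy.
\newblock {\em Nonlinear Anal.}, 223, 2022. arXiv:2102.04947.

\bibitem[SSW26]{SSW}
Christian Scharrer, Manuel Schlierf, and Alexander West.
\newblock Bubble classification of immersions at the boundary of the moduli space with $8\pi$ Willmore energy.
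\newblock arXiv:2604.05932, 2026.

\end{thebibliography}
\end{document}
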